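# Parahoric group schemes as Galois invariants of reductive group schemes in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pappas and Rapoport proved that, outside small characteristics, a parahoric group scheme on a curve with absolutely simple simply connected generic fibre has the form $\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma$ with $\mathcal G'$ reductive. We prove such a formula in every characteristic, for every tamely ramified reductive generic fibre, over curves and over Dedekind rings. The cover must in general be wild, and we construct wild covers for which the fixed-point scheme is nevertheless smooth. For arbitrary generic fibres we give a necessary and sufficient condition, which we make explicit for simple simply connected groups. We also extend the description of parahoric torsors as equivariant bundles to all characteristics.

## 1. Introduction

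### Setting

Let $X$ be either a connected smooth projective curve over a perfect field, or the spectrum of a Dedekind domain (not a field) with perfect residue fields at closed points. Let $K$ be its function field and $G$ a connected reductive $K$-group.

For a closed point $x$, let $O_x\subset K_x$ be the completions. Let $F_x$ be the completed maximal unramified extension of $K_x$, let $E_x/F_x$ be the minimal splitting field of $G$, and put $\Delta_x=\operatorname{Gal}(E_x/F_x)$. We call $G$ *tame* if every $E_x/F_x$ is tamely ramified. Split groups and their inner forms are tame in every characteristic.

A *parahoric model* of $G$ is a smooth affine $X$-group $\mathcal G$ with generic fibre $G$ such that each $\mathcal G_{O_x}$ is the parahoric group scheme $\mathcal G_{\mathbf a}$ of a point $\mathbf a$ of the building $\mathcal B(G,K_x)$. A *stabilizer model* is defined in the same way, using the Bruhat–Tits stabilizer group schemes $\mathcal G^1_{\mathbf a}$. The two notions agree when $G$ is (semisimple and) simply connected.

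A *cover* $X'\to X$ is the normalization of $X$ in a finite Galois extension $K'/K$, with group $\Gamma$. As in [PR], the field of constants may grow. A cover is *weakly ramified* if all its second ramification groups, in the lower numbering, are trivial. Tame covers are weakly ramified.

**Definition.** A *presentation* of a parahoric model $\mathcal G$ consists of a cover $X'$ and a reductive $X'$-model $\mathcal G'$ of $G_{K'}$, to which the action of $\Gamma$ extends, such that the identity of $G$ extends to an open immersion
$$\mathcal G\longrightarrow \operatorname{Res}_{X'/X}(\mathcal G')^\Gamma .$$

Fixed points are always scheme-theoretic: no flat closure or smoothening is taken.

### Previous results

Balaji and Seshadri [BS] constructed presentations for split simply connected groups over $\mathbb C$, and described parahoric torsors as equivariant bundles. Damiolini and Hong [DH] treated non-split simple simply connected groups in characteristic zero.

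Pappas and Rapoport [PR, Thm. 1.1] proved the following for curves over an algebraically closed field of characteristic $p$. If $G$ is absolutely simple and simply connected, then $\mathcal G=\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma$ for a tame cover, provided that

- $p\neq2$ for classical $G$,
- $p\ne2,3$ for exceptional or trialitarian $G$,
- $p\neq 2,3,5$ for $E_8$.

Over a perfect field, their Theorem 2.10 also requires $p\nmid n+1$ in type $A_n$. Local versions, again with tame extensions, are due to Kisin, Pappas and Zhou [KPZ, §2] for many reductive groups with $p>2$, and to Yang [Ya] for certain parahorics with $p=2$.

On the level of *points*, wild extensions cause no difficulty: see [PR, Prop. 2.7] and Larsen [La, Lem. 2.4]. On the level of *schemes*, Edixhoven's smoothness lemma [Ed] fails for wild actions. For this reason [KPZ, §1.2] has no fixed-point description for groups attached to division algebras of index divisible by $p$. A preprint of Kundu [Ku] allows wild extensions and recovers a local parahoric group scheme from the *smoothening* of the fixed-point scheme. (That statement is quoted from memory and is not used below.)

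### New results

**Theorem A.** *Let $G$ be any tame reductive group, with no condition on the characteristics. For every stabilizer model $\mathcal G$ there are a weakly ramified cover $X'\to X$ and a $\Gamma$-equivariant reductive $X'$-model $\mathcal G'$ of $G_{K'}$ such that*
$$\mathcal G=\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma .$$
*Every parahoric model of $G$ has a presentation on a weakly ramified cover.*

This includes all parahorics of $E_8$ for $p=2,3,5$. Taking $X=\operatorname{Spec}\mathbb Z_p$, it also includes inner forms of type $A$ attached to division algebras of index divisible by $p$.

The next theorem settles the existence of presentations for all $G$.

**Theorem B.** *Let $G$ be any reductive group. A parahoric model $\mathcal G$ has a presentation if and only if for every closed point $x$ there is $\mathbf a\in\mathcal B(G,K_x)$ with $\mathcal G_{O_x}=\mathcal G_{\mathbf a}$ and*
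$$H^1(\Delta_x,\operatorname{Lie}\mathcal G_{\mathbf a,E_x})=0. \tag{$*$}$$
*Here $\mathcal G_{\mathbf a,E_x}$ is the parahoric group scheme of $G_{E_x}$ at $\mathbf a$. If $G$ is simply connected, the open immersion in any presentation is an isomorphism.*

In the setting of [PR, Thm. 1.1] the answer is explicit. When $E_x/F_x$ is tame, let $\psi_0,\dots,\psi_\ell$ be the simple affine roots of an alcove whose closure contains the facet of $\mathcal G_{O_x}$. Let $m_0=1,m_1,\dots,m_\ell$ be their Kac labels (see §7). Let $J_x$ be the set of $i$ such that $\psi_i$ does not vanish on the facet.

**Theorem C.** *Let $X$ be a projective curve over an algebraically closed field of characteristic $p>0$. Let $G$ be absolutely simple and simply connected, and let $\mathcal G$ be a parahoric model.*

*(a) $\mathcal G$ has a presentation on a tame cover if and only if $G$ is tame and $p\nmid\gcd(m_i:i\in J_x)$ for all $x$.*

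*(b) $\mathcal G$ has a presentation if and only if, at every $x$ where $E_x/F_x$ is wild, this extension is weakly ramified and one of the following holds:*

1. *$p=2$, $G$ has type $A_{2m}$, and the reductive quotient of the fibre of $\mathcal G$ at $x$ is $\mathrm{SO}_{2m+1}$.*
2. *$p=3$, $G$ has type $D_4$, $\Delta_x\cong S_3$, and $\mathcal G(O_x)$ either has reductive quotient of type $A_2$ or lies in a parahoric subgroup with reductive quotient of type $G_2$.*

Under the hypotheses of [PR, Thm. 1.1], $G$ is tame and $p$ divides no label, so (a) contains that theorem. Part (a) also shows that Theorem A needs wild covers for every split simple simply connected group and every bad prime. Part (b) shows that the tameness of $G$ cannot be dropped from Theorem A.

Finally, let $\operatorname{Bun}_{(\mathcal G',\Gamma)}$ be the stack of $\Gamma$-equivariant $\mathcal G'$-torsors on $X'$.

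**Theorem D.** *Let $X$ be a projective curve over an algebraically closed field $k$ of characteristic $p>0$.*

*(a) Suppose a stabilizer model satisfies $\mathcal G=\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma$, with $\mathcal G'$ reductive and $X'$ any cover. Then $\operatorname{Bun}_{\mathcal G}\to\operatorname{Bun}_{(\mathcal G',\Gamma)}$ is an open and closed immersion.*

*(b) Let $G$ be tame and simply connected, with split form $G_0$ over $k$, and let $\mathcal G$ be a parahoric model. Then $\operatorname{Bun}_{\mathcal G}$ is isomorphic to an open and closed substack of the stack of $\Gamma$-equivariant $G_0$-bundles on a weakly ramified cover, where $\Gamma$ acts on $G_0$ by pinned automorphisms.*

For tame covers, (a) is part of [PR, Thm. 7.1]. For wild covers we do not describe the remaining components of $\operatorname{Bun}_{(\mathcal G',\Gamma)}$.

### The idea

Smoothness of the fixed points along the identity section is governed by $H^1$ of inertia with coefficients in certain fractional ideals. In a wild extension these ideals are in general not cohomologically trivial (compare [Kö, §1]). However, $H^1$ does vanish if the extension is weakly ramified and its tame degree is large. The covers
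$$(\xi^q-\xi)^{q-1}=f,\qquad q=p^r\gg0,$$
have these properties. The mechanism resembles Quillen's observation [Qu] that $\mathbb F_q^\times$ kills the low-degree mod $p$ cohomology of $\mathbb F_q$.

## 2. Cohomology of fractional ideals

Let $E$ be a complete discretely valued field with algebraically closed residue field of characteristic $p>0$. Let $L/E$ be a Galois extension with group $H$ of order $e=qN$, where $q$ is a power of $p$ and $p\nmid N$. Then $H=H_1\rtimes C$, where $H_1$ is the wild inertia group and $C$ is cyclic of order $N$ [Se, Ch. IV].

Let $w$ be the valuation with $w(L^\times)=\mathbb Z$, and let $\mathfrak m$ be the maximal ideal of $O_L$. For every subgroup $Q\subset H$, the value group of $L^Q$ is $|Q|\mathbb Z$.

Call $z\in L$ *$j$-invariant* if $\sigma z-z\in\mathfrak m^j$ for all $\sigma\in H$. Since $H^1(H,L)=0$, we have
$$H^1(H,\mathfrak m^j)=\{j\text{-invariant elements}\}/(E+\mathfrak m^j).\tag{2.1}$$

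**Lemma 2.1.** *If $H^1(H,\mathfrak m^j)\ne0$, there is a $j$-invariant $z$ whose valuation $u$ satisfies $u<j$, $N\mid u$ and $q\nmid u$.*

*Proof.* Take a $j$-invariant $z\notin E+\mathfrak m^j$. Averaging over $C$ does not change $z$ modulo $\mathfrak m^j$, so we may assume $z\in L^C$. All elements of $z+E$ have valuation less than $j$. Replace $z$ by one of largest valuation $u$. Then $N\mid u$. If $q\mid u$, then $u\in w(E^\times)$. As $E$ and $L$ have the same residue field, subtracting an element of $E$ would then increase the valuation, a contradiction. ∎

**Proposition 2.2.** *Let $n\geq1$. If $L/E$ is weakly ramified and $N\ge pn$, then $H^1(H,\mathfrak m^j)=0$ for every integer $j$ with $e\mid nj$.*

*Proof.* Suppose not, and take $z,u$ as in Lemma 2.1. Let $p^i$ be the exact power of $p$ dividing $u$. Then $h=p^{i+1}$ divides $q$, so $H_1$ has a subgroup $Q$ of order $h$.

Since $H_2=1$, the different of $L/L^Q$ is $\mathfrak m^{2(h-1)}$ [Se, IV, Prop. 4]. By [Se, III, Prop. 7], the trace $\operatorname{Tr}$ of $L/L^Q$ therefore maps $\mathfrak m^{-(h-1)}$ onto $O_{L^Q}$. Choose $\lambda\in\mathfrak m^{-(h-1)}$ with $\operatorname{Tr}\lambda=1$, and put $y=\operatorname{Tr}(\lambda z)$. Then
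$$y-z=\sum_{\sigma\in Q}\sigma(\lambda)(\sigma z-z)\in\mathfrak m^{\,j-h+1}.$$
On the other hand, $w(y)\in h\mathbb Z\cup\{\infty\}$ and $h\nmid u$, so $w(y-z)\le u$. Hence $0<j-u<p^{i+1}$, and so
$$0<n(j-u)<np^{i+1}\le p^iN.$$
But $p^iN$ divides both $u$ and $nj$, so it divides $n(j-u)$. This is a contradiction. ∎

For the classification we need an exact answer when $q=p$.

**Lemma 2.3.** *Suppose $q=p$, and let $b\ge1$ be the integer with $H_b\neq1=H_{b+1}$. Then $H^1(H,\mathfrak m^j)\ne0$ if and only if some integer $u$ satisfies*
$$j-b\le u<j,\qquad N\mid u,\qquad p\nmid u.$$

*Proof.* Let $1\ne\sigma\in H_1$ and let $\pi$ be a uniformizer of $L$. Then $\sigma\pi/\pi=1+c$ with $w(c)=b$, and $\sigma z/z\equiv1+w(z)c \pmod{\mathfrak m^{b+1}}$ for all $z\in L^\times$. Thus $w(\sigma z-z)=w(z)+b$ whenever $p\nmid w(z)$. Necessity now follows from Lemma 2.1.

Conversely, given $u$, choose $z\in L^C$ with $w(z)=u$. It is $j$-invariant. It does not lie in $E+\mathfrak m^j$, because $u<j$ and $u\notin w(E^\times)$. ∎

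The next lemma and its proof are also valid in residue characteristic zero.

**Lemma 2.4.** *If $H^1(H,O_L)=0$, then $H^1(H,1+cO_L)=0$ for every nonzero $c$ in the maximal ideal of $O_E$.*

*Proof.* By Hilbert 90, a cocycle has the form $\sigma\mapsto\sigma z/z$, and we may multiply $z$ by any element of $E^\times$. First arrange that $-e\le w(z)<0$. Then $\sigma z-z\in zcO_L\subset O_L$. By (2.1), $z\in E+O_L$, so $w(z)\in w(E^\times)$.

We may therefore rescale $z$ to be a unit. Now $\sigma z-z\in cO_L$, and $cO_L\cong O_L$ as an $H$-module. By (2.1), $z\in y+cO_L$ for some $y\in O_E^\times$. The cocycle is the coboundary of $z/y\in1+cO_L$. ∎

## 3. Construction of the covers

For a complete discretely valued field $F$ with uniformizer $\varpi$, let $v$ be the valuation on its algebraic closure with $v(\varpi)=1$. For an extension $L/F$ and $s\in\mathbb R$, put $L_{\ge s}=\{z\in L:v(z)\ge s\}$.

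In the next two lemmas, the residue field of $F$ is algebraically closed of characteristic $p>0$. The field $F$ itself may have characteristic $0$ or $p$.

**Lemma 3.1.** *For $q=p^r$, the splitting field $F^{(q)}$ of*
$$\Phi_q(Y)=(Y^q-Y)^{q-1}-\varpi^{-1}$$
*is a weakly ramified Galois extension of $F$ of degree $q(q-1)$.*

*Proof.* A root $\xi$ has $v(\xi)=-1/(q(q-1))$. So $F(\xi)$ has degree $q(q-1)$ and uniformizer $\xi^{-1}$. Put $y=\xi^q-\xi$. Then $F(y)/F$ is tame of degree $q-1$. Consider
$$(\xi+Z)^q-(\xi+Z)-y=Z^q-Z+\sum_{0<i<q}\binom qi\xi^iZ^{q-i}.$$
The coefficients in the sum have valuation at least $1-1/q>0$. By Hensel's lemma this polynomial has integral roots $z_a\in F(\xi)$ lifting the elements $a\in\mathbb F_q$, with $z_0=0$.

The elements $\zeta(\xi+z_a)$, for $\zeta\in\mu_{q-1}$ and $a\in\mathbb F_q$, are $q(q-1)$ distinct roots of $\Phi_q$. So $F(\xi)/F$ is Galois. Its wild inertia group $\operatorname{Gal}(F(\xi)/F(y))$ consists of the maps $\xi\mapsto\xi+z_a$. For $a\ne0$, the element
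$$(\xi+z_a)^{-1}-\xi^{-1}=-\frac{z_a}{\xi(\xi+z_a)}$$
has valuation exactly $2v(\xi^{-1})$. Hence the second ramification group is trivial. ∎

**Lemma 3.2.** *Let $E/F$ be any finite Galois extension and let $n\ge1$. For $q=p^r$ with $r$ sufficiently divisible, $L=EF^{(q)}$ has the following properties:*

1. *$L/E$ is weakly ramified.*
2. *$H^1(\operatorname{Gal}(L/E),L_{\ge s})=0$ for all $s\in\frac1n\mathbb Z$.*
3. *$n$ divides $[L:F]$.*

*Proof.* Let $m$ be the prime-to-$p$ part of $[E:F]$. For $r$ sufficiently divisible we have $q-1=mN$ with $N\ge pn$ and $n\mid q(q-1)$. This gives (3).

Put $\Delta=\operatorname{Gal}(E/F)$, $A=\operatorname{Gal}(F^{(q)}/F)$ and $I=\operatorname{Gal}(L/F)\subset\Delta\times A$. We use the upper numbering, which is compatible with quotients [Se, IV, §3]. We have $\Delta^{1/m}=\Delta_1$, and $A^t=1$ for $t>1/(q-1)$ by Lemma 3.1. Hence $I^{1/m}=\Delta_1\times1$.

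The group $I_1$ contains this subgroup, lies in $\Delta_1\times A_1$, and surjects onto $A_1$. So $I_1=\Delta_1\times A_1$. The cyclic group $I/I_1$ embeds in $\Delta/\Delta_1\times A/A_1$, which has exponent $q-1$, and it surjects onto $A/A_1$. So it has order $q-1$. It follows that $H=\operatorname{Gal}(L/E)$ has order $qN$.

Let $\varphi$ be the Herbrand function of $L/F$. Then $I_2=I^{\varphi(2)}$ and $\varphi(2)>\varphi(1)=1/(q-1)$. Thus $I_2$ has trivial image in $A$. Since $H$ injects into $A$, we get $H_2=H\cap I_2=1$. This is (1).

For $s\in\frac1n\mathbb Z$ we have $L_{\ge s}=\mathfrak m^j$ with $j=s[L:F]$, and $[L:E]$ divides $nj$. So (2) follows from Proposition 2.2. ∎

Properties (1) and (2) are automatic whenever $L/E$ is tame.

**Proposition 3.3.** *Let $K_1/K$ be a finite Galois extension, $\Sigma$ a finite nonempty set of closed points of $X$, and $n\ge1$. There is a finite Galois extension $K'/K$ containing $K_1$ such that the fields*
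$$F=F_x,\qquad E=F_xK_1,\qquad L=F_xK'$$
*satisfy (1) and (2) of Lemma 3.2 for every closed point $x$, and (3) for every $x\in\Sigma$.*

*Proof.* There is $f\in K$ with only simple poles and with a pole at each point of $\Sigma$. For affine $X$ this follows from the Chinese remainder theorem. For a projective curve, choose a reduced effective divisor $D$ disjoint from $\Sigma$ with $H^1(X,\mathcal O(D))=0$, and use the surjectivity of $H^0(\mathcal O(D+\Sigma))\to H^0(\mathcal O(D+\Sigma)|_\Sigma)$.

*Case 1: $\operatorname{char}K=p>0$.* Choose $q$ so that Lemma 3.2 applies at each of the finitely many poles of $f$, with $\varpi=f^{-1}$. Let $K'$ be the compositum of $K_1$ with the splitting field of $(Y^q-Y)^{q-1}-f$. At the poles, (1)–(3) hold. At any other point, $y=f^{1/(q-1)}$ is integral and generates a tame extension of $F_x$. Over that extension each $Y^q-Y-\zeta y$, for $\zeta\in\mu_{q-1}$, splits by Hensel's lemma. So $L/E$ is tame there.

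*Case 2: $X$ is a curve in characteristic $0$.* Take $K'=K_1(\mu_n,f^{1/n})$.

*Case 3: $X$ is affine and $\operatorname{char}K=0$.* For $x\in\Sigma$ choose a uniformizer $\varpi$ of $K_x$. If the residue characteristic is positive, let $\Psi_x=\Phi_q$, with $q$ as in Lemma 3.2. Otherwise let $\Psi_x=Y^n-\varpi$. Multiplying by linear factors over $K_x$, make all the $\Psi_x$ monic and separable of one degree $d$. At the finitely many points outside $\Sigma$ where $d!$ is not a unit, let $\Psi_x$ be monic, separable and split of degree $d$.

By weak approximation and Krasner's lemma, some monic $\Psi\in K[Y]$ of degree $d$ has the same splitting field as $\Psi_x$ over $K_x$ at all these points. Let $K'$ be the compositum of $K_1$ with the splitting field of $\Psi$. Then (1)–(3) hold on $\Sigma$. Outside $\Sigma$, either $L=E$, or $[L:E]$ divides the unit $d!$. In both cases $L/E$ is tame. ∎

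## 4. Facts from Bruhat–Tits theory

Fix a closed point $x$ and write $F=F_x$, $E=E_x$, $\Delta=\Delta_x$. Let $\kappa$ be the residue field of $F$. Buildings are reduced buildings. We use the following standard facts from [BT] and [Ti].

**(BT1)** A smooth affine model over $O_F$ is determined by its $O_F$-points [BT, 1.7]. Let $G(F)^1$ be the subgroup of $G(F)$ on which all geometric characters of $G$ have valuation zero. The group $\mathcal G^1_{\mathbf a}(O_F)$ is the stabilizer of $\mathbf a$ in $G(F)^1$. The parahoric group scheme $\mathcal G_{\mathbf a}$ is the fibrewise identity component of $\mathcal G^1_{\mathbf a}$. It determines, and is determined by, the facet of $\mathbf a$. We have $\mathcal G_{\mathbf a}=\mathcal G^1_{\mathbf a}$ if $G$ is simply connected or if $\mathcal G_{\mathbf a}$ is reductive.

**(BT2)** Galois extensions induce canonical, compatible, equivariant embeddings of buildings. The building $\mathcal B(G,K_x)$ is the set of Galois-fixed points in $\mathcal B(G,F)$ [Ti, 2.6]. The group schemes in (BT1) commute with base change from $O_x$ to $O_F$.

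**(BT3)** The group $G_F$ is quasi-split. Let $S$ be a maximal $F$-split torus. Its centralizer $T$ is a maximal torus. Choose a Galois-stable pinning and extend it to a Chevalley–Steinberg system, with root vectors $e_\alpha\in\operatorname{Lie}G_E$ [BT, 4.1–4.2]. This gives an origin in the apartment of $T$, so that the roots $\alpha$ of $T$ become functions on it.

Let $L\supset E$ be finite Galois over $F$. The apartment of $S$ is the set of $\operatorname{Gal}(L/F)$-fixed points in the apartment of $T_L$. For $\mathbf a$ in the apartment of $S$,
$$\mathfrak g_{\mathbf a,L}:=\operatorname{Lie}\mathcal G_{\mathbf a,L}=(X_*(T)\otimes O_L)\ \oplus\ \bigoplus_\alpha L_{\ge-\alpha(\mathbf a)}\,e_\alpha .\tag{4.1}$$

**(BT4)** The group $G_L$ has a reductive $O_L$-model only if it is split. In that case each such model is $\mathcal G_{\mathbf b,L}$ for a unique point $\mathbf b\in\mathcal B(G,L)$ [Ti, 3.8]. For $\mathbf b$ in the apartment of $T_L$, the model $\mathcal G_{\mathbf b,L}$ is reductive if and only if $\alpha(\mathbf b)\in v(L^\times)$ for all $\alpha$. When it is reductive, its formation commutes with further finite extensions.

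**(BT5)** For $\mathbf a$ in the apartment of $S$, the torus $S$ extends to a closed split torus $\mathcal S\subset\mathcal G_{\mathbf a}$. Its special fibre is a maximal torus of the special fibre of $\mathcal G_{\mathbf a}$ [Ti, 3.5]. The fixed set in $\mathcal B(G,L)$ of the maximal bounded subgroup of $T(L)$ is the apartment of $T_L$ [Ti, 3.6.1].

Call a point $\mathbf a$ of the apartment *rational* if all $\alpha(\mathbf a)$ are rational.

**Lemma 4.1.** *Let $\mathbf a\in\mathcal B(G,K_x)$ lie in the apartment of $S$. That apartment contains a rational point $\mathbf a'\in\mathcal B(G,K_x)$ with $\mathcal G^1_{\mathbf a'}=\mathcal G^1_{\mathbf a}$ and $\mathfrak g_{\mathbf a',E}=\mathfrak g_{\mathbf a,E}$.*

*Proof.* The facet $\mathbf f$ of $\mathbf a$ in $\mathcal B(G,F)$ is a rational polytope. Its stabilizer in $G(F)\rtimes\operatorname{Gal}(K_x^{\rm ur}/K_x)$ acts on it through finitely many affine maps. These permute the vertices, so their fixed loci are rational affine subspaces.

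Choose $\mathbf a'$ rational, close to $\mathbf a$, and inside the smallest rational affine subspace containing $\mathbf a$. Then $\mathbf a'\in\mathbf f$, and $\mathbf a'$ has the same stabilizer as $\mathbf a$ in $G(F)\rtimes\operatorname{Gal}(K_x^{\rm ur}/K_x)$. It also has the same position as $\mathbf a$ relative to each hyperplane $\alpha=s$ with $s\in v(E^\times)$. Now apply (BT1), (BT2) and (4.1). ∎

## 5. The local fixed-point scheme

Keep the notation of §4. Let $L\supset E$ be finite Galois over $F$, and put $I=\operatorname{Gal}(L/F)$.

**Proposition 5.1.** *Let $\mathbf a$ be a point of the apartment of $S$ such that $\mathcal H=\mathcal G_{\mathbf a,L}$ is reductive. Put $\mathcal F=\operatorname{Res}_{O_L/O_F}(\mathcal H)^I$. The following are equivalent:*

1. *$H^1(I,\mathfrak g_{\mathbf a,L})=0$.*
2. *$\mathcal F$ is smooth along the identity section.*
3. *The identity of $G_F$ extends to an open immersion $\mathcal G^1_{\mathbf a}\to\mathcal F$.*

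*Proof.* The scheme $\mathcal F$ is an affine group scheme of finite type with generic fibre $G_F$. Put $M=\mathfrak g_{\mathbf a,L}$ and $d=\dim G$. Then $\operatorname{Lie}\mathcal F_\kappa=(M/\varpi M)^I$, and there is an exact sequence
$$0\to M^I/\varpi M^I\to(M/\varpi M)^I\to H^1(I,M)[\varpi]\to0 .$$
The $O_F$-module $M^I$ is free of rank $d$, and $H^1(I,M)$ is torsion. So (1) is equivalent to $\dim\operatorname{Lie}\mathcal F_\kappa=d$. This gives (3)⇒(2)⇒(1).

Assume (1). Let $\mathcal F^\flat\subset\mathcal F$ be the schematic closure of $G_F$. It is a flat closed subgroup scheme, so $\dim\mathcal F^\flat_\kappa=d$. Since $\dim\operatorname{Lie}\mathcal F_\kappa=d$, both $\mathcal F^\flat_\kappa$ and $\mathcal F_\kappa$ are smooth of dimension $d$. Hence $\mathcal F^\flat$ is smooth and $\mathcal F^\flat_\kappa$ is open in $\mathcal F_\kappa$.

Let $\mathcal J$ be the ideal of $\mathcal F^\flat$ in $\mathcal F$. By flatness of $\mathcal F^\flat$, the quotient $\mathcal J/\varpi\mathcal J$ is the ideal of $\mathcal F^\flat_\kappa$ in $\mathcal F_\kappa$. By Nakayama's lemma, $\mathcal J$ has zero stalk at each point of $\mathcal F^\flat_\kappa$. It also vanishes on the generic fibre. Thus $\mathcal F^\flat$ is open in $\mathcal F$.

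Finally, $\mathcal F^\flat(O_F)=G(F)\cap\mathcal H(O_L)$ is the stabilizer of $\mathbf a$ in $G(F)^1$. So $\mathcal F^\flat=\mathcal G^1_{\mathbf a}$ by (BT1). ∎

This leaves the possibility that $\mathcal F$ has extra components supported in the special fibre. We exclude them in the two cases we need.

**Proposition 5.2.** *Suppose the conditions of Proposition 5.1 hold. Suppose also that either*

- *(a) $G$ is simply connected, or*
- *(b) $E/F$ is tame and $H^1(\operatorname{Gal}(L/E),O_L)=0$.*

*Then $\mathcal F=\mathcal G^1_{\mathbf a}$.*

*Proof.* Let $\mathcal T\subset\mathcal H$ be the split torus extending $T_L$. Put $R=O_L/\varpi O_L$ and
$$U=\ker(\mathcal T(O_L)\to\mathcal T(R))=X_*(T)\otimes(1+\varpi O_L).$$

*Step 1: $H^1(I,U)=0$.* In case (a), $I$ permutes the basis of $X_*(T)$ formed by the simple coroots. The module $X_*(T)\otimes O_L$ is a direct summand of $\mathfrak g_{\mathbf a,L}$. By Shapiro's lemma, $H^1(I',O_L)=0$ for the stabilizer $I'$ of each simple coroot. Lemma 2.4 and Shapiro's lemma then give $H^1(I,U)=0$.

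In case (b), Lemma 2.4 gives $H^1(\operatorname{Gal}(L/E),U)=0$. The index $[E:F]$ acts invertibly on $U$, so restriction from $I$ to $\operatorname{Gal}(L/E)$ is injective on $H^1$. Again $H^1(I,U)=0$.

*Step 2: every $g\in\mathcal F(\kappa)=\mathcal H(R)^I$ lifts to $\mathcal F(O_F)$.* The identity component of $\mathcal F_\kappa$ is $(\mathcal G_{\mathbf a})_\kappa$. Its points lift by smoothness, and $\mathcal S_\kappa$ is a maximal torus in it. By conjugacy of maximal tori, we may assume that $g$ normalizes $\mathcal S_\kappa$.

By the adjunction defining Weil restriction, $g\in\mathcal H(R)$ then normalizes $\mathcal S_R\subset\mathcal H_R$. The centralizer of $\mathcal S_{O_L}$ in $\mathcal H$ is a reductive group scheme with generic fibre $T_L$, so it equals $\mathcal T$. Its formation commutes with base change. Therefore $g$ normalizes $\mathcal T_R$. That is, $g\in\mathcal N(R)^I$, where $\mathcal N=N_{\mathcal H}(\mathcal T)$.

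Since $\mathcal N$ is smooth and $\mathcal N/\mathcal T$ is finite étale, there is an exact sequence of $I$-groups
$$1\to U\to\mathcal N(O_L)\to\mathcal N(R)\to1 .$$
By Step 1, $g$ lifts to $\mathcal N(O_L)^I\subset\mathcal F(O_F)$.

Since $\mathcal F(O_F)=\mathcal G^1_{\mathbf a}(O_F)$, Step 2 shows that the open immersion $\mathcal G^1_{\mathbf a}\to\mathcal F$ is surjective. ∎

In a wild extension, $\mathcal B(G,L)^I$ can be larger than $\mathcal B(G,F)$. The next lemma shows that the extra fixed points never occur in a presentation.

**Lemma 5.3.** *Let $\mathcal H=\mathcal G_{\mathbf b,L}$ be a reductive model that is stable under $I$. Suppose the identity extends to a morphism $\mathcal G_{\mathbf a}\to\operatorname{Res}_{O_L/O_F}(\mathcal H)^I$ for some $\mathbf a\in\mathcal B(G,F)$. Then $\mathbf b\in\mathcal B(G,F)$.*

*Proof.* Choose $S$ whose apartment contains $\mathbf a$. By (BT5) and adjunction, the inclusion $S_L\subset G_L$ extends to a homomorphism $\mathcal S_{O_L}\to\mathcal H$. Its centralizer is a reductive group scheme with generic fibre $T_L$, hence a split torus. So the maximal bounded subgroup of $T(L)$ lies in $\mathcal H(O_L)$ and fixes $\mathbf b$. By (BT5), $\mathbf b$ lies in the apartment of $T_L$. It is fixed by $I$, by the uniqueness in (BT4). By (BT3) it lies in the apartment of $S$. ∎

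Formula (4.1) shows that the $\operatorname{Gal}(L/E)$-invariants of $\mathfrak g_{\mathbf a,L}$ are $\mathfrak g_{\mathbf a,E}$. Inflation–restriction therefore gives an exact sequence
$$0\to H^1(\Delta,\mathfrak g_{\mathbf a,E})\to H^1(I,\mathfrak g_{\mathbf a,L})\to H^1(\operatorname{Gal}(L/E),\mathfrak g_{\mathbf a,L}).\tag{5.1}$$

**Remark 5.4.** The choice of wild extension matters. Suppose $G_F\neq1$ is split, the residue characteristic is $p$, and $L$ contains a cyclic extension of $F$ of degree $p$. Lemma 2.3 with $u=-1$, together with inflation, gives $H^1(I,O_L)\neq0$. By (4.1) and Proposition 5.1, $\mathcal F$ is then not smooth.

## 6. Proofs of Theorems A and B

### The construction

Let $\mathcal G$ be a parahoric or stabilizer model, defined by points $\mathbf a_x\in\mathcal B(G,K_x)$ satisfying $(*)$. Choose a finite nonempty set $\Sigma$ outside which $\mathcal G$ is reductive. For each $x$, fix data as in (BT3) with $\mathbf a_x$ in the apartment.

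For $x\notin\Sigma$, all $\alpha(\mathbf a_x)$ are integers, by (BT4). By Lemma 4.1 we may assume that $\mathbf a_x$ is rational for $x\in\Sigma$. Choose $n$ with $n\alpha(\mathbf a_x)\in\mathbb Z$ for all $x$ and $\alpha$.

Let $K_G/K$ be the finite Galois extension cut out by the Galois action on the based root datum of $G$. Then $E_x=F_xK_G$. Apply Proposition 3.3 to $K_G$, $\Sigma$ and $n$, to obtain a cover $X'$.

For $x'$ above $x\in\Sigma$, the group scheme $\mathcal G_{\mathbf a_x,K'_{x'}}$ is reductive, by property (3) and (BT4). Glue these models to the pullback of $\mathcal G|_{X\setminus\Sigma}$, as in [PR, §2.2]. We obtain a reductive $X'$-group $\mathcal G'$ whose completion at every $x'$ is $\mathcal G_{\mathbf a_x,K'_{x'}}$. By (BT2), $\Gamma$ permutes these local models, so its action extends to $\mathcal G'$.

Put $\mathcal F=\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma$. Fix $x$, and write $F=F_x$, $E=E_x$, $L=FK'$ and $I=\operatorname{Gal}(L/F)$. The scheme $X'\times_X\operatorname{Spec}O_F$ is a disjoint union of copies of $\operatorname{Spec}O_L$, which $\Gamma$ permutes transitively with stabilizer $I$. Hence
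$$\mathcal F_{O_F}=\operatorname{Res}_{O_L/O_F}(\mathcal G'_{O_L})^I.\tag{6.1}$$

Consider (5.1) for $\mathbf a=\mathbf a_x$. The left term vanishes by $(*)$. By (4.1), the $\operatorname{Gal}(L/E)$-module $\mathfrak g_{\mathbf a_x,L}$ is a direct sum of modules $L_{\ge s}$ with $s\in\frac1n\mathbb Z$. So the right term vanishes by property (2). Proposition 5.1 now shows that $\mathcal G^1_{\mathbf a_x}$ is open in $\mathcal F_{O_F}$.

The maps $\mathcal O_{X,x}\to O_{F_x}$ are faithfully flat. So the identity of $G$ extends to a morphism $\mathcal G\to\mathcal F$, and this morphism is an open immersion, because both statements hold over every $O_{F_x}$. This proves sufficiency in Theorem B.

### Proof of Theorem A

If $G$ is tame, $|\Delta_x|$ is a unit in $O_{F_x}$, so $(*)$ holds at every point of the building. The construction therefore applies to every parahoric or stabilizer model.

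Since $E/F$ is tame, $I_2$ lies in $\operatorname{Gal}(L/E)$. So $I_2=1$ by property (1), and the cover is weakly ramified. By property (2) with $s=0$, Proposition 5.2(b) applies and gives $\mathcal F_{O_F}=\mathcal G^1_{\mathbf a_x}$ for all $x$. For a stabilizer model this says that $\mathcal G=\mathcal F$. ∎

### End of the proof of Theorem B

Let $(X',\mathcal G')$ be any presentation of $\mathcal G$. Fix $x$ and use the notation of (6.1). By (BT4), $L\supset E$ and $\mathcal G'_{O_L}=\mathcal G_{\mathbf b,L}$ for a unique $\mathbf b$. By Lemma 5.3, $\mathbf b\in\mathcal B(G,F)$.

The model $\mathcal G'_{O_L}$ is defined over $O_{x'}$, and there it is stable under the decomposition group. So $\mathbf b$ is fixed by $\operatorname{Gal}((K'_{x'})^{\rm ur}/K_x)$. By (BT2), $\mathbf b\in\mathcal B(G,K_x)$.

The scheme $\mathcal F_{O_F}$ contains $\mathcal G_{O_F}$ as an open subgroup, so it is smooth along the identity section. By Proposition 5.1, $H^1(I,\mathfrak g_{\mathbf b,L})=0$ and $\mathcal G_{\mathbf b}$ is open in $\mathcal F_{O_F}$. Over $O_F$, both $\mathcal G$ and $\mathcal G_{\mathbf b}$ are thus the fibrewise identity component of $\mathcal F$. Hence $\mathcal G_{O_x}=\mathcal G_{\mathbf b}$. By (5.1), $\mathbf b$ satisfies $(*)$.

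If $G$ is simply connected, Proposition 5.2(a) gives $\mathcal F_{O_F}=\mathcal G^1_{\mathbf b}=\mathcal G_{\mathbf b}$ at every $x$. So $\mathcal F=\mathcal G$. ∎

## 7. Proof of Theorem C

Here $F=F_x=K_x\cong k((t))$. We use the following description of the affine roots [BT, 4.2.21], relative to the origin of (BT3).

Each relative root $c$ has a set of values $V_c=-V_c$. The walls are the hyperplanes $c=s$ with $s\in V_c$. The reductive quotient at $\mathbf a$ has character lattice $X^*(S)$ and root system $\{c:c(\mathbf a)\in V_c\}$. The sets $V_c$ are as follows.

- If $c$ is neither multipliable nor divisible, then $V_c=v(F_\alpha^\times)$, where $F_\alpha$ is the field of definition of an absolute root $\alpha$ above $c$.
- If $c$ and $2c$ are both roots, then $V_{2c}=v(\ker\operatorname{Tr}_{E/F}\setminus\{0\})$ and $V_c=\frac12v(\lambda)+v(E^\times)$. Here $\lambda\in E$ has maximal valuation among the elements of trace $1$.

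### Part (a)

Suppose $E/F$ is tame, of degree $e$. Let $\psi_1,\dots,\psi_\ell$ be the simple relative roots. Let $\theta=\sum_{i\ge1}m_i\psi_i$ be

- the highest root, if $e=1$ or the type is ${}^2A_{2m}$;
- the highest short root, otherwise.

Put $\psi_0=1/e-\theta$ and $m_0=1$. The inequalities $\psi_i>0$ define an alcove, and $\sum_{i\geq0} m_i\psi_i=1/e$. The $m_i$ are the Kac labels. After conjugating the pinning by $G(F)$, the facet of $\mathcal G_{O_x}$ is given by $\psi_i>0$ for $i\in J_x$ and $\psi_i=0$ for $i\notin J_x$.

This facet contains a point at which all roots take values in $\mathbb Z_{(p)}$ if and only if the equation
$$\sum_{i\in J_x}m_is_i=1/e$$
has a solution in positive elements $s_i\in\mathbb Z_{(p)}$. There is no solution if $p$ divides all these $m_i$. If $p\nmid m_{i_0}$ for some $i_0\in J_x$, choose the other $s_i$ small and solve for $s_{i_0}$.

Suppose a presentation on a tame cover exists. Then $G$ is tame, since $L\supset E$. The point $\mathbf b$ found in §6 lies in the facet, and $\alpha(\mathbf b)\in v(L^\times)\subset\mathbb Z_{(p)}$ for all $\alpha$. So the condition on the labels holds.

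Conversely, suppose $G$ is tame and the condition on the labels holds. In the construction of §6 we can then choose the points $\mathbf a_x$ and the integer $n$ so that $p\nmid n$. With $f$ as in Proposition 3.3, the extension $K'=K_G(f^{1/n})$ is Galois and everywhere tame, and it satisfies the conclusion of that proposition. The construction gives a presentation on this cover. ∎

### Part (b)

By Theorem B, we must decide which facets contain a point satisfying $(*)$ when $p$ divides $|\Delta|$. The group $\Delta$ acts faithfully on the Dynkin diagram and has a normal Sylow $p$-subgroup. So either $\Delta=\mathbb Z/p$ with $p\in\{2,3\}$, or $p=3$ and $\Delta=S_3$. Let $b$ be as in Lemma 2.3 for $E/F$. The extension is weakly ramified exactly when $b=1$.

Decompose (4.1), for $L=E$, according to the $\Delta$-orbits of simple coroots and of roots. By Shapiro's lemma, an orbit whose stabilizer has order prime to $p$ contributes nothing to $H^1$. Every other orbit is a fixed point: in $D_4$, a root fixed by triality is fixed by $S_3$.

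For a fixed root $\alpha$, the vector $e_\alpha$ is fixed by $\Delta$, except for a sign in type $A_{2m}$ [BT, 4.1.3]. In that type $p=2$, so the sign is trivial. Thus $(*)$ is equivalent to the following two conditions:

- **(I)** If some simple root is fixed, then $H^1(\Delta,O_E)=0$.
- **(II)** $H^1(\Delta,\mathfrak m_E^{\lceil s\rceil})=0$ for $s=\pm|\Delta|\,\alpha(\mathbf a)$, for every fixed root $\alpha$.

**The case $\Delta=\mathbb Z/p$.** Lemma 2.3 with $u=-1$ gives $H^1(\Delta,O_E)\neq0$. So (I) holds only if no simple root is fixed, that is, in type $A_{2m}$ with $p=2$.

In that type the relative roots are $\pm a_i$, $\pm2a_i$ and $\pm a_i\pm a_j$, where $a_1,\dots,a_m$ is a basis of $X^*(S)$. The fixed absolute roots restrict to the $\pm2a_i$.

By Lemma 2.3, $H^1(\Delta,\mathfrak m_E^j)=0$ if and only if $b=1$ and $j$ is odd. The integers $\lceil s\rceil$ and $\lceil-s\rceil$ are both odd if and only if $s$ is an odd integer. Hence $(*)$ holds if and only if
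$$b=1\quad\text{and}\quad a_i(\mathbf a)\in\tfrac14+\tfrac12\mathbb Z\ \text{ for all }i.\tag{7.1}$$

Let $b=1$. Then $v(\lambda)=-\frac12$ and $\ker\operatorname{Tr}_{E/F}=F$. Thus
$$V_{a_i}=\tfrac14+\tfrac12\mathbb Z,\qquad V_{2a_i}=\mathbb Z,\qquad V_{a_i\pm a_j}=\tfrac12\mathbb Z .$$
Under (7.1), the reductive quotient has roots $\pm a_i$ and $\pm a_i\pm a_j$, so it is $\mathrm{SO}_{2m+1}$.

Conversely, suppose the reductive quotient is $\mathrm{SO}_{2m+1}$. Its roots generate $X^*(S)$, so the set $\Omega=\{i:a_i(\mathbf a)\in\frac14+\frac12\mathbb Z\}$ is nonempty. No root $\pm a_i\pm a_j$ with $i\in\Omega$ and $j\notin\Omega$ occurs in the reductive quotient. Its root system is irreducible of rank $m$, so $\Omega=\{1,\dots,m\}$ and (7.1) holds. This gives case 1 of the theorem.

**The case $p=3$, $\Delta=S_3$.** The central simple root is fixed. Apply Lemma 2.3 with $N=2$. Condition (I) holds if and only if $b=1$; for $b\ge2$, take $u=-2$. When $b=1$, we have $H^1(\Delta,\mathfrak m_E^j)\ne0$ exactly for $j\equiv3,5\pmod6$. So (II) says that
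$$\alpha(\mathbf a)\in\Big(\big(-\tfrac16,\tfrac16\big)\cup\big\{\tfrac13,\tfrac23\big\}\Big)+\mathbb Z\quad\text{for every fixed root }\alpha.\tag{7.2}$$

The relative root system is $G_2$, with short simple root $a$ and long simple root $\beta$. The fixed absolute roots restrict to the long roots $\pm\beta$, $\pm(3a+\beta)$, $\pm(3a+2\beta)$. We have $V_c=\mathbb Z$ for long roots and $V_c=\frac13\mathbb Z$ for short roots.

An alcove is given by $a>0$, $\beta>0$, $2a+\beta<\frac13$. Its vertices are as follows.

| vertex | $(a,\beta)$ | reductive quotient | values of $\beta,\ 3a+\beta,\ 3a+2\beta$ |
|---|---|---|---|
| $\mathbf v_0$ | $(0,0)$ | $G_2$ | $0,\ 0,\ 0$ |
| $\mathbf v_1$ | $(\frac16,0)$ | $A_1\times A_1$ | $0,\ \frac12,\ \frac12$ |
| $\mathbf v_2$ | $(0,\frac13)$ | $A_2$ | $\frac13,\ \frac13,\ \frac23$ |

Condition (7.2) holds at $\mathbf v_2$. It holds near $\mathbf v_0$, hence at some point of each facet whose closure contains $\mathbf v_0$. The remaining facets of the closed alcove are $\mathbf v_1$ and the open edge $(\mathbf v_1,\mathbf v_2)$. On these, $3a+2\beta\in[\frac12,\frac23)$, so (7.2) fails. This gives case 2 of the theorem. ∎

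## 8. Proof of Theorem D

### Part (a)

Both stacks are algebraic and locally of finite type over $k$, by [He, Prop. 1] and the beginning of [PR, §7]. Tameness is not used there. The morphism between them is pullback to $X'$ followed by pushout along $\mathcal G_{X'}\to\mathcal G'$.

*Monomorphism.* Let $\mathcal P'$ be a family of $(\mathcal G',\Gamma)$-bundles over a $k$-scheme $B$. Put $\mathcal Q=\operatorname{Res}_{X'_B/X_B}(\mathcal P')^\Gamma$. This is an affine $X_B$-scheme and a pseudo-torsor under $\mathcal G$. Its formation commutes with base change.

If $\mathcal P'$ comes from a $\mathcal G$-torsor $\mathcal P$, then $\mathcal Q=\mathcal P$, as one checks after trivializing $\mathcal P$. Conversely, if $\mathcal Q$ has sections étale locally, then it is a torsor, and the adjunction map identifies $\mathcal P'$ with its image. So the morphism is fully faithful. Its essential image consists of those $\mathcal P'$ that have $\Gamma$-invariant sections étale locally on $X_B$.

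*Openness.* Let $\pi:X'\to X$ be the cover. Since $\mathcal G$ is smooth, the tangent space computation in Proposition 5.1 shows that the coherent sheaf $H^1(\Gamma,\pi_*\operatorname{Lie}\mathcal G')$ has zero completed stalks. So this sheaf is zero.

Let $A\to\bar A$ be a surjection of Artin local $k$-algebras with residue field $k$ and with kernel of length one. Let $\mathcal P'$ be a family over $A$ whose reduction to $\bar A$ lies in the image. Then $X$ is covered by affine étale $X$-schemes $V$ such that $\mathcal P'$ has an invariant section over $V'_{\bar A}$, where $V'=V\times_XX'$.

By smoothness of $\mathcal P'$, the lifts of this section to $V'_A$ form a nonempty $\Gamma$-equivariant torsor under $H^0(V',\operatorname{Lie}\mathcal G')$. This module has trivial $H^1(\Gamma,-)$, so an invariant lift exists. Hence $\mathcal P'$ lies in the image. The morphism is therefore a smooth monomorphism, and so an open immersion.

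*Closedness.* We use the following case of a theorem of Anschütz [An, Cor. 1.2]: *for a parahoric group scheme over $k[[t]]$, every torsor on the punctured spectrum $D^*$ of $D=\operatorname{Spec}k[[t,s]]$ extends to $D$.* Since $D$ is strictly henselian, such a torsor is trivial.

It suffices to show that if $\mathcal P'$ is a family over $k[[s]]$ whose generic member lies in the image, then so does its special member. We may replace $k((s))$ by a finite extension.

Fix a closed point $x\in X$, write $O_x=k[[t]]$, and pull $\mathcal Q$ back to $D$. It is a $\mathcal G$-torsor where $s\ne0$, by assumption. It is a $\mathcal G$-torsor where $t\ne0$, by Galois descent. So it is a torsor on $D^*$.

After a finite extension of $k((s))$, its fibre over the point $t=0$ of $D^*$ has a rational point. Remove the components of that fibre which do not contain this point. What remains is a torsor on $D^*$ under the parahoric group scheme $\mathcal G^\circ_{O_x}$. By Anschütz's theorem it has a section.

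This section of $\mathcal Q$ over $D^*$ extends to $D$, because $\mathcal Q$ is affine over $D$ and $H^0(D^*,\mathcal O)=k[[t,s]]$. Setting $s=0$, we see that the special member $\mathcal Q_0$ has a section over $O_x$, and so is isomorphic to $\mathcal G$ over $O_x$. This holds for all $x$. Hence $\mathcal Q_0\to X$ is smooth and surjective, so it has sections étale locally. ∎

### Part (b)

By Steinberg's theorem, $G$ is quasi-split over $K$. Fix a Galois-stable pinning. For every Galois extension $K'\supset K_G$, it identifies $G_{K'}$ with $G_0\otimes_kK'$, with $\Gamma$ acting on $G_0$ by pinned automorphisms.

The pinning defines origins $\mathbf o_x\in\mathcal B(G,K_x)$, and $G_0(O_{x'})$ is the stabilizer of $\mathbf o_x$ in $G_0(K'_{x'})$. Two models agree over a dense open set, so $\mathbf a_x=\mathbf o_x$ for almost all $x$. In the construction of §6, enlarge $\Sigma$ to contain the exceptions.

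For $x\in\Sigma$, choose $\mathbf a_x=g_x(\mathbf o_x+\nu_x)$ with $g_x\in G(K_x)$ and $\nu_x\in X_*(T)_{\mathbb Q}^{\Delta_x}$, where $T$ is the torus of the pinning. Choose $n$ so that also $n\nu_x\in X_*(T)$ for all $x\in\Sigma$. Let $(X',\mathcal G')$ be the resulting presentation. By the proof of Theorem A, $X'$ is weakly ramified and $\mathcal G=\operatorname{Res}_{X'/X}(\mathcal G')^\Gamma$.

Let $x'$ lie above $x\in\Sigma$. Since $n$ divides the ramification index at $x'$, translation by $\nu_x$ is realized by an element of $T(K'_{x'})$. So $\mathbf a_x=h_{x'}\mathbf o_x$ for some $h_{x'}\in G_0(K'_{x'})$.

The coset $h_{x'}G_0(O_{x'})$ is determined by $\mathbf a_x$, so the family of these cosets is $\Gamma$-invariant. Modifying the trivial bundle by these cosets gives a $\Gamma$-equivariant $G_0$-bundle $\mathcal P_0$ on $X'$. Its automorphism group scheme has local points $h_{x'}G_0(O_{x'})h_{x'}^{-1}$ above $\Sigma$, and is constant elsewhere. So it is equivariantly isomorphic to $\mathcal G'$.

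Twisting by $\mathcal P_0$ therefore identifies $\operatorname{Bun}_{(\mathcal G',\Gamma)}$ with the stack of $\Gamma$-equivariant $G_0$-bundles on $X'$. Part (a) completes the proof. ∎
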